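\documentclass[12pt]{article}
\title{Countably categorical structures interpretable in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Ff}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
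\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\omega$-categorical structures that can be interpreted in a dense o-minimal structure: they are exactly those interpretable in $(\Qq,<)$. We also characterize this class intrinsically. An $\omega$-categorical structure belongs to it if and only if (a) it is NIP, (b) it has finite rank, (c) it interprets no infinite vector space over a finite field, and (d) it interprets no dense linear order with a dense and codense subset. This extends a theorem of Lachlan from stable structures to all $\omega$-categorical structures. Up to interdefinability the class is countable, and each member has a decidable theory in a finite language.
\end{abstract}

\section{Introduction}
Call a complete theory \emph{o-minimally interpretable} if one of its models can be interpreted, with parameters, in a dense o-minimal structure. Real closed fields, algebraically closed fields of characteristic zero, and compact Lie groups provide familiar examples.

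Johnson \cite{johnson} showed that an o-minimal structure can have interpretable sets which admit no definable bijection with a definable set, and that these sets nevertheless carry tame topologies. Behind this lies the problem of describing the structures that can live on interpretable sets. Eleftheriou, Peterzil, and Ramakrishnan \cite{epr} proved that interpretable groups are definable. For general structures, Peterzil proposed an analysis by minimal types (see the introduction of \cite{ho}). In that direction, Hasson and Onshuus \cite{ho} found an o-minimal piece in every unstable structure definable in an o-minimal structure with elimination of imaginaries. Such an analysis is local, and does not say which theories occur. We consider the global problem for $\omega$-categorical theories.

\begin{question}\label{q1}
  Which $\omega$-categorical theories are o-minimally interpretable?
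\end{question}

The obvious examples come from $(\Qq,<)$. One might expect further examples from semialgebraic geometry, from larger o-minimal structures, or from Johnson's exotic quotients. Theorem~\ref{main} shows that there are none, and describes the class by four intrinsic conditions.

For $\omega$-stable structures the answer comes from work of Cherlin, Harrington, and Lachlan \cite{chl} and of Lachlan \cite{lachlan}. Lachlan proved that an $\omega$-categorical $\omega$-stable structure is interpretable in $(\Qq,<)$ if and only if it is coordinatized by indiscernible sets. In the unstable case, the closest results are Simon's classification of primitive $\omega$-categorical NIP structures of rank 1 \cite{simon-rank}, and the work of Onshuus and Simon \cite{os} on rosy NIP structures that are homogeneous in a finite relational language. We assume neither rank 1 nor finite homogeneity.

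The proof has three parts.
\begin{itemize}
\item In \S\ref{sec:obs} we derive the four conditions from o-minimal interpretability. Johnson's theorem takes the place of elimination of imaginaries.
\item In \S\ref{sec:coord} we show that a structure satisfying them is built from finite covers and from independent families of pure sets, lines, and circles. The plan follows \cite{chl}, and the idea of gluing definable orders into lines and circles is taken from \cite{simon-rank}.
\item In \S\ref{sec:action} we use this description to construct an action of $\Aut(\Qq,<)$, which yields the interpretation.
\end{itemize}

\subsection{Notation and conventions}
O-minimal structures are densely ordered and have no endpoints. The words ``definable'' and ``interpretable'' allow parameters, and ``0-definable'' does not. In an interpretation every basic relation must be definable, but the ambient structure may define more.

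Throughout, $N$ is a countably infinite $\omega$-categorical structure in a countable language, and $G = \Aut(N)$. We work in $N^{\eq}$, and compute $\acl$ and $\dcl$ there. Finite tuples are treated as single elements. The letters $B,C,D,E$ denote finite sets of parameters, $G_C$ is the pointwise stabilizer of $C$, and $a \equiv_C b$ means that $a,b$ have the same type over $C$.

We use the Ryll-Nardzewski theorem without comment. Thus types over $C$ are $G_C$-orbits, a subset of a sort is $C$-definable exactly when it is $G_C$-invariant, and $\acl(C)$ has finitely many elements in each sort. A 0-definable subset of $N^{\eq}$ is a finite union of $G$-orbits, possibly from different sorts. A map between subsets of $N^{\eq}$ is \emph{elementary} if it preserves the types of finite tuples.

We say that $a$ and $b$ are \emph{interalgebraic over $C$} if
\[ \acl(Ca) = \acl(Cb) \ne \acl(C). \]
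Note that this excludes algebraic elements.

We write $[X]^k$ for the set of $k$-element subsets of $X$, and $H$ for $\Aut(\Qq,<)$. Permutation groups have the topology of pointwise convergence.

\subsection{Statement of results}
The rank in the following theorem is defined in \S\ref{sec:rank}.

\begin{theorem}\label{main}
  For a countable $\omega$-categorical structure $N$, the following are equivalent.
  \begin{enumerate}
  \item $\Th(N)$ is o-minimally interpretable.
  \item $N$ satisfies these four conditions:
    \begin{enumerate}
    \item $N$ is NIP.
    \item $N$ has finite rank.
    \item $N$ interprets no infinite vector space over a finite field.
    \item $N$ interprets no dense linear order with a dense and codense subset.
    \end{enumerate}
  \item $N$ is interpretable without parameters in $(\Qq,<)$.
  \end{enumerate}
\end{theorem}

The implication from (3) to (1) is trivial. The implication from (2) to (3) passes through a structure theorem.

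\begin{definition}\label{free}
  Let $V$ and $\Omega$ be 0-definable subsets of $N^{\eq}$, with $\Omega \cap \acl(V) = \emptyset$. We call $\Omega$ \emph{free over $V$} if there are $G$-orbits $S,T \subseteq V$, a 0-definable surjection $\Omega \to S$ with fibers $\Lambda_s$, and a 0-definable finite-to-one surjection $T \to S$, such that the following hold whenever $t \in T$ lies over $s \in S$.
  \begin{enumerate}
  \item The $t$-definable relations on $\Lambda_s$ are exactly those of an infinite pure set, a dense linear order without endpoints, or a dense circular order.
  \item Tuples from $\Lambda_s$ with the same type over $t$ have the same type over $V \cup (\Omega \setminus \Lambda_s)$.
  \end{enumerate}
\end{definition}

\begin{theorem}\label{tower}
  If $N$ satisfies (a)--(d), there are 0-definable subsets
  \[ \emptyset = V_0 \subseteq V_1 \subseteq \cdots \subseteq V_m \]
  of $N^{\eq}$ such that $N \subseteq V_m$, and each $V_{i+1} \setminus V_i$ is either contained in $\acl(V_i)$ or free over $V_i$.
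\end{theorem}

As a consequence, the structures in question are described by finite data, whatever language they were given in.

\begin{theorem}\label{finite}
  Suppose that $\Th(N)$ is o-minimally interpretable.
  \begin{enumerate}
  \item $N$ is interdefinable with a structure in a finite relational language whose theory is decidable.
  \item $N$ is a reduct of a homogeneous structure in a finite binary language.
  \item A model of $\Th(N)$ is definable, with no quotient, in every dense linear order without endpoints.
  \end{enumerate}
  Up to isomorphism and interdefinability, there are only countably many such $N$.
\end{theorem}

\section{Four obstructions}\label{sec:obs}
In this section we prove that (1) implies (2) in Theorem~\ref{main}. We first illustrate what the converse will require.

\subsection{Two small examples}
Consider the monic complex quadratics with distinct roots, and join two of them when they share exactly one root. This graph is semialgebraic of dimension 4, and its theory is $\omega$-categorical. The roots are imaginary elements of the graph, corresponding to its maximal infinite cliques, and they form a pure set. Replacing this set by $\Qq$ gives the countable model, on $[\Qq]^2$. So the coordinates we need may be imaginary, and we may have to order them arbitrarily. In particular, Theorem~\ref{main} does not assert that the old and new interpretations are related by a definable map.

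Next consider a circle with its circular order. Two points determine an arc, which is a dense linear order. We would like to identify each such order with $\Qq$. These identifications cannot be chosen independently, because arcs overlap. The arcs must first be glued into the whole circle. We will carry out this gluing in general in \S\ref{sec:glue}.

\subsection{Rank}\label{sec:rank}
The following rank is the version of Onshuus's thorn-rank \cite{onshuus} used in \cite{simon-rank}. We prove the properties that we need.

\begin{definition}
  A \emph{chain for $a$ over $B$} is a sequence $(C_1,c_1),\ldots,(C_n,c_n)$ with
  \[ B \subseteq C_1, \qquad C_ic_i \subseteq C_{i+1}, \qquad c_i \in \acl(C_ia) \setminus \acl(C_i). \]
  Let $\rk(a/B)$ be the supremum of the lengths of such chains. We say that $N$ has \emph{finite rank} if $\rk(a/\emptyset)$ is finite for every $a \in N^{\eq}$.
\end{definition}

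The rank is $G$-invariant, and depends only on $\acl(B)$ and $\acl(Ba)$. It cannot increase when $B$ grows, and it is zero exactly when $a \in \acl(B)$. For finite ranks,
\begin{equation}\label{drop}
  c \in \acl(Ca) \setminus \acl(C) \implies \rk(a/Cc) < \rk(a/C).
\end{equation}
In particular, we have \emph{exchange}: if $\rk(a/C) = 1$, then every $c \in \acl(Ca) \setminus \acl(C)$ is interalgebraic with $a$ over $C$.

\begin{lemma}\label{rank}
  Suppose that $N$ has finite rank.
  \begin{enumerate}
  \item Given $a,B,D$, there is $D' \equiv_B D$ with $\rk(a/BD') = \rk(a/B)$.
  \item $\rk(ab/B) = \rk(a/Bb) + \rk(b/B)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Take a longest chain $(C_i,c_i)_{i \le n}$ for $a$ over $B$, and put $D_0 = D$. As $c_i$ has infinitely many conjugates over $C_i$, we can choose $D_i \equiv_{C_i} D_{i-1}$ with $c_i \notin \acl(C_iD_i)$. This choice preserves the conditions arranged at earlier steps. Hence $(C_iD_n,c_i)_{i \le n}$ is a chain for $a$ over $BD_n$.

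  (2) Take a longest chain for $b$ over $B$, and let $C$ consist of $B$ and all the entries of the chain. By (1), after moving the chain over $Bb$, we have $\rk(a/Cb) = \rk(a/Bb)$. Appending a longest chain for $a$ over $Cb$ gives a chain for $ab$ over $B$. This proves $\ge$.

  We prove $\le$ by induction on $n = \rk(ab/B)$. If $n > 0$, let $(C,c)$ be the first term of a longest chain. Then
  \[ n - 1 = \rk(ab/Cc) \le \rk(a/Ccb) + \rk(b/Cc). \]
  If $c \in \acl(Cb)$, then (\ref{drop}) gives $\rk(b/Cc) < \rk(b/B)$. Otherwise it gives $\rk(a/Ccb) < \rk(a/Bb)$. Either case completes the induction.
\end{proof}

When $N$ has finite rank, write $a \perp_C b$ if $\rk(a/Cb) = \rk(a/C)$. By Lemma~\ref{rank}, this relation is symmetric and transitive, and any tuple has a conjugate over $C$ that is independent from a given finite set over $C$. By (\ref{drop}),
\begin{equation}\label{meet}
  a \perp_C b \implies \acl(Ca) \cap \acl(Cb) = \acl(C).
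\end{equation}

\subsection{Consequences of o-minimality}
Interpretable sets in an o-minimal structure have a dimension which is monotone, additive in fibrations, and zero exactly on finite sets; see \cite{gagelman}. We also use Theorem 1.5 of \cite{johnson}. It gives every non-empty interpretable set $Y$ a locally Euclidean definable topology, with a point at which the local dimension is $\dim Y$. In particular, if $Y$ is infinite, there is a definable injection from an interval into $Y$.

The next lemma is a small instance of the analysis of definable linear orders by Onshuus and Steinhorn \cite{ost}.

\begin{lemma}\label{codense}
  Let $L$ be an infinite dense linear order interpretable in an o-minimal structure $M$. Every dense definable subset $P \subseteq L$ contains an interval.
\end{lemma}
\begin{proof}
  Replace $L$ by an open interval of least dimension $d$. Now every convex definable subset with more than one point has dimension $d$. Take a definable injection $\gamma : I \to P$, where $I$ is an interval of $M$. By cell decomposition, we can shrink $I$ so that the truth value of $\gamma(u) < \gamma(v)$ is the same for all $u < v$ in $I$. Reversing $L$ if necessary, we may assume that $\gamma$ is increasing.

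  Fix $u < v$ in $I$. For $x \in [\gamma(u),\gamma(v)]$, put
  \[ \pi(x) = \sup\{w \in [u,v] : \gamma(w) \le x\}. \]
  The map $\pi$ is definable and weakly increasing, and $\pi(\gamma(w)) = w$. Its fibers are convex, so each is a point or has dimension $d$. Since $\dim L = d$, only finitely many fibers are not points. Choose $u' < v'$ such that all fibers over $[u',v']$ are points. Then $[\gamma(u'),\gamma(v')] \subseteq \gamma(I) \subseteq P$.
\end{proof}

\begin{proposition}\label{necessary}
  If $\Th(N)$ is o-minimally interpretable, then $N$ satisfies (a)--(d).
\end{proposition}
\begin{proof}
  Let $N' \equiv N$ be interpreted in an o-minimal structure $M$. Conditions (a)--(d) depend only on the theory. Condition (a) holds because $M$ is NIP, and (d) follows from Lemma~\ref{codense}.

  For (b), we show by induction on $n$ that if $\rk(a/B) \ge n$, then the set $X$ of realizations of $\tp(a/B)$ in $(N')^{\eq}$ has dimension at least $n$. Suppose $n > 0$, and let $(C,c)$ be the first term of a chain of length $n$. Let $Z$ be the set of realizations of $\tp(ac/C)$. Its projection to the second coordinate has infinite image, and by induction the fibers have dimension at least $n-1$. So $\dim Z \ge n$. The projection $Z \to X$ has finite fibers, and hence $\dim X \ge n$.

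  For (c), we use Euler characteristic, as in Strzebonski's work \cite{strz}. Suppose that $M$ interprets an infinite $\Ff_p$-vector space $A$. By \cite[Theorem 1]{epr}, we may take $A$ to be definable. Recall from \cite[Chapter 4]{vdd} that the Euler characteristic $\chi$ is integer-valued, additive, and multiplicative in definable fibrations. If a finite group $K$ acts freely by definable maps on a definable set $X$, then $|K|$ divides $\chi(X)$, since we can select the lexicographically least point of each orbit.

  As $A$ has arbitrarily large finite subgroups, $\chi(A) = 0$. The set of linearly independent pairs in $A$ therefore has Euler characteristic $(0-1)(0-p) = p$. But $GL_2(\Ff_p)$ acts freely on this set and has more than $p$ elements, a contradiction.
\end{proof}

\section{Good coordinates}\label{sec:coord}
We now prove Theorem~\ref{tower}. Throughout this section, $N$ satisfies (a)--(d). Besides basic stability theory, we use four published results.

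\begin{fact}\label{facts}
  ~
  \begin{enumerate}
  \item (Zilber; see \cite{chl} and \cite[Chapters 2 and 5]{pillay}.) An $\omega$-categorical strongly minimal structure either has a disintegrated pregeometry or interprets an infinite vector space over a finite field.
  \item (Simon \cite{simon-orders}.) An unstable $\omega$-categorical NIP structure interprets an infinite linear order.
  \item (Pillay and Steinhorn \cite[Theorem 6.1]{ps}.) The finitely many 0-definable points of an $\omega$-categorical o-minimal structure cut it into open intervals. The structure eliminates quantifiers in the language consisting of the order, these points, and the 0-definable monotone bijections between distinct such intervals.
  \item (Cameron \cite{cameron}; see also \cite[\S3.4]{cameron-book}.) Let $\Lambda$ be countably infinite, and let $\Gamma$ be a closed subgroup of $\Sym(\Lambda)$ that is transitive on every $[\Lambda]^n$. Then $\Gamma$ is $\Sym(\Lambda)$, or it is the group of permutations preserving, or the group of permutations preserving or reversing, a dense linear order without endpoints or a dense circular order. In particular, $\Gamma$ is determined by its orbits on 4-tuples of distinct elements.
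  \end{enumerate}
\end{fact}

\subsection{Basic sets}
\begin{definition}
  A \emph{basic set over $C$} is an infinite $C$-definable set $L$, with elements of rank at most 1 over $C$, of one of the following two kinds.
  \begin{itemize}
  \item A \emph{bare set}: every definable subset of every $L^n$ is definable with parameters in $(L,=)$.
  \item A \emph{line}: $L$ carries a $C$-definable dense linear order without endpoints, and every definable subset of every $L^n$ is definable with parameters in $(L,<)$.
  \end{itemize}
\end{definition}

A basic set remains basic over any larger set of parameters. We give bare sets the cofinite topology and lines the order topology. A \emph{segment} is a cofinite subset of a bare set, or a non-empty open interval of a line. Every definable subset of a basic set has finite boundary. If that boundary misses a segment $J$, then the subset either contains $J$ or is disjoint from $J$.

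\begin{lemma}\label{basic}
  Let $L$ be basic over $C$, and put $F = L \cap \acl(C)$.
  \begin{enumerate}
  \item The $G_C$-orbit of $x \in L \setminus F$ is a segment. It is $L \setminus F$ if $L$ is bare, and one of the intervals determined by $F$ if $L$ is a line.
  \item $L \cap \acl(Cx) = F \cup \{x\}$ for all $x \in L$. In particular, distinct points of $L \setminus F$ are independent over $C$, and a definable injection from a subset of $L$ into $L$ moves only finitely many points.
  \item Let $L'$ be basic over $C$ and of the same kind as $L$. If $x \in L$ and $x' \in L'$ are interalgebraic over $C$, then $gx \mapsto gx'$, for $g \in G_C$, is a $C$-definable homeomorphism between their $G_C$-orbits.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A relation definable in $(L,=)$ or $(L,<)$ has a smallest finite set of parameters over which it is definable there. If the relation is $C$-definable in $N$, this set is $G_C$-invariant, and so lies in $F$. This gives (1) and (2). By (2), each of $x,x'$ is definable over $C$ and the other, so the map in (3) is a well-defined bijection. In the case of lines it is monotone, because $G_C$ is transitive on increasing pairs from the orbit of $x$.
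\end{proof}

\begin{lemma}\label{line}
  Let $L$ be a $G_C$-orbit of elements of rank 1 over $C$, with a $C$-definable linear order. Then $L$ is a line over $C$.
\end{lemma}
\begin{proof}
  By transitivity, $L$ has no endpoints. If one point had an immediate successor, then all points would, and the definable closure of a finite set would contain infinitely many points of $L$. So $L$ is dense.

  No definable equivalence relation on $L$ has infinitely many infinite classes. Indeed, if one were defined over $D \supseteq C$, we could choose an infinite class $z \notin \acl(D)$ and a member $x \notin \acl(Dz)$ of that class. This contradicts exchange.

  \begin{claim}
    Every definable subset of $L$ is a finite union of points and intervals with endpoints in $L \cup \{\pm\infty\}$.
  \end{claim}
  \begin{proof}
    Given a definable $Y \subseteq L$, call two points equivalent if the closed interval between them is contained in $Y$ or disjoint from $Y$. The classes are convex. Finitely many are infinite, and the rest are points. If there were infinitely many one-point classes, they would cover an interval, in which $Y$ would be dense and codense. This contradicts (d). So $Y$ is a finite union of convex sets.

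    It remains to exclude a proper non-empty definable initial segment $I$ that has no supremum in $L$. Let $\mathcal{I}$ be the $G_C$-orbit of such an $I$, regarded as a definable set. Call two points of $L$ equivalent if they belong to the same members of $\mathcal{I}$. The classes are convex, and $G_C$ permutes them transitively. If they were infinite, there would be finitely many, so the first would be $G_C$-invariant and equal to $L$. This is impossible because $\emptyset \ne I \ne L$.

    Hence any two points of $L$ are separated by a member of $\mathcal{I}$. The natural order on $L \sqcup \mathcal{I}$ is then dense, with $L$ dense and codense in it. This again contradicts (d).
  \end{proof}

  For $D \supseteq C$, let $L_D$ be $L$ with all its $D$-definable relations. This structure is $\omega$-categorical and o-minimal. By Fact~\ref{facts}(3) and transitivity, $L_C$ is a pure dense linear order. To obtain the same conclusion for $L_D$, up to constants, it suffices to rule out a definable monotone bijection $f : J \to J'$ between disjoint intervals.

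  A definable increasing permutation of an interval must be the identity. Otherwise one of its orbits would be infinite and contained in the definable closure of a finite set. Now if $g \in G_C$ fixes the endpoints of $J$ and $J'$, then $f^{-1} \circ (gfg^{-1})$ is such a permutation of $J$. So $gfg^{-1} = f$. Thus $f$ is definable over $C$ and those endpoints, that is, definable with parameters in the pure order $L_C$. This is impossible.
\end{proof}

\begin{proposition}\label{exist}
  Suppose $\rk(y/C) = 1$. There are a finite tuple $e \supseteq C$, a basic set $L$ over $e$ with $L \cap \acl(e) = \emptyset$, and a point $c \in L$ interalgebraic with $y$ over $e$.
\end{proposition}
\begin{proof}
  Let $X$ be the $G_C$-orbit of $y$, and let $\mathcal{X}$ be $X$ with all its $C$-definable relations. This structure is $\omega$-categorical and NIP.

  \begin{claim}
    $\mathcal{X}$ interprets an infinite set $K$ which either has a definable linear order or is a bare set in $N^{\eq}$.
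  \end{claim}
  \begin{proof}
    If $\mathcal{X}$ is unstable, apply Fact~\ref{facts}(2). Suppose it is stable, and work for a moment in $\Th(\mathcal{X})$. Let $p$ be a non-algebraic global 1-type, and let $b$ be the canonical parameter of its $\varphi$-definition, for some formula $\varphi$. Then $b$ is definable over a finite Morley sequence $a_1,\ldots,a_n$ of $p$ over a model containing $b$. If $b \notin \acl(\emptyset)$, take the least $i$ with $b \in \acl(a_1 \ldots a_i)$. Exchange gives $a_i \in \acl(a_1 \ldots a_{i-1}b)$, a contradiction.

    So $p$ is definable over $\acl(\emptyset)$, and is determined by its strong type. There are finitely many strong 1-types, as there are finitely many 0-definable equivalence relations on $X$. Thus there are finitely many non-algebraic global 1-types, and $\mathcal{X}$ has a strongly minimal definable subset.

    By Fact~\ref{facts}(1) and (c), this subset is disintegrated. Remove its algebraic points and factor out interalgebraicity. We obtain an infinite set $K$, defined over some finite $E \supseteq C$, on which $G_E$ is $n$-transitive for every $n$.

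    By NIP, every subset of $K$ definable in $N^{\eq}$ is finite or cofinite, since otherwise its $G_E$-translates would shatter arbitrarily large finite sets. So $K$ is strongly minimal in $N^{\eq}$. It therefore has rank 1 and is stably embedded. Every definable relation on $K$ is then definable over $E \cup K$, and hence in $(K,=)$.
  \end{proof}

  Let $K$, with its order if it has one, be defined over $E \supseteq C$. Choose $c \in K \setminus \acl(E)$. Then $c \in \dcl(Ex_1 \ldots x_k)$ for some $x_1,\ldots,x_k \in X$. Take the least $j$ with $c \in \acl(Ex_1 \ldots x_j)$, and put $e = Ex_1 \ldots x_{j-1}$. By exchange, $c$ and $x_j$ are interalgebraic over $e$, so $\rk(c/e) = 1$.

  Let $L$ be the $G_e$-orbit of $c$. It is either a cofinite subset of a bare set or, by Lemma~\ref{line}, a line. Finally, apply an element of $G_C$ taking $x_j$ to $y$.
\end{proof}

\begin{lemma}\label{split}
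  Let $L$ be basic over $C$, and suppose $a \perp_C b$. Then
  \[ L \cap \acl(Cab) \subseteq \acl(Ca) \cup \acl(Cb). \]
\end{lemma}
\begin{proof}
  Take $z \in L \cap \acl(Cab)$ with $z \notin \acl(Cb)$, and put $r = \rk(a/C)$. Choose conjugates $(b_0,z_0),\ldots,(b_r,z_r)$ of $(b,z)$ over $Ca$, with the $b_i$ independent over $Ca$. Write $\bar b = b_0 \ldots b_r$. Then $a \perp_{Cb_i} \bar b$, so $z_i \notin \acl(C\bar b)$ by (\ref{meet}).

  The $z_i$ lie in $\acl(C\bar b a)$, and distinct ones are independent over $C\bar b$ by Lemma~\ref{basic}(2). So at most $r$ of them are distinct. If $z_i = z_j$ with $i \ne j$, this point lies in $\acl(Cab_i) \cap \acl(Cab_j) = \acl(Ca)$. Hence $z \in \acl(Ca)$.
\end{proof}

\begin{lemma}\label{trivial}
  If $y_0,\ldots,y_n$ have rank 1 over $C$ and are not independent over $C$, then two of them are interalgebraic over $C$.
\end{lemma}
\begin{proof}
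  Take the least $k$ with $y_k \in \acl(Cy_0 \ldots y_{k-1})$. Apply Proposition~\ref{exist} to $y_k$, obtaining $e,L,c$. Since $e \perp_C y_k$, we can move these data over $Cy_k$ so that $e \perp_C y_0 \ldots y_n$. Then $y_0,\ldots,y_{k-1}$ are independent over $e$. Repeated use of Lemma~\ref{split} gives $c \in \acl(ey_i)$ for some $i < k$. So $y_k \in \acl(ey_i)$, and by independence $y_k \in \acl(Cy_i)$.
\end{proof}

\subsection{Gluing basic sets}\label{sec:glue}
Fix a finite tuple and a basic set over it that has no points algebraic over the tuple. Their $G$-conjugates form a family of basic sets $L_e$, which we call \emph{charts}. The pairs $(e,c)$ with $c \in L_e$ form a single $G$-orbit.

Write $(e,c) \sim (e',c')$ if $c$ and $c'$ are interalgebraic over some finite set containing $e$ and $e'$. The equivalence relation generated by $\sim$ is $G$-invariant, hence 0-definable. Let $\Omega$ be its quotient, and let $\iota_e : L_e \to \Omega$ be the natural $e$-definable map. We call $\Omega$ a \emph{chart space}. It is a single $G$-orbit.

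Two charts \emph{overlap} if their images in $\Omega$ meet. The equivalence relation generated by overlapping is also 0-definable. Write $s(e)$ for the class of $e$, and $S$ for the set of classes. The \emph{leaf} $\Lambda_s$ is the union of the sets $\iota_e(L_e)$ with $s(e) = s$. The leaves partition $\Omega$, and we write $s(x)$ for the index of the leaf containing $x$. Note that $s(e) \in \dcl(e)$ and $s(x) \in \dcl(x)$.

\begin{lemma}\label{charts}
  ~
  \begin{enumerate}
  \item If $\iota_e(c) = \iota_{e'}(c')$, there is a definable homeomorphism $f$ from an open neighborhood of $c$ onto an open neighborhood of $c'$, such that $f(c) = c'$ and $\iota_{e'} \circ f = \iota_e$ on its domain.
  \item Each $\iota_e$ is injective.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) If $(e,c) \sim (e',c')$, use Lemma~\ref{basic}(3). In general, compose such maps.

  (2) Suppose $\iota_e(c) = \iota_e(c')$. If the charts are lines, the map $f$ from (1) is continuous and moves only finitely many points, by Lemma~\ref{basic}(2). So it is the identity, and $c = c'$.

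  Suppose that the charts are bare. Take a sequence
  \[ (e,c) = (e_0,c_0) \sim (e_1,c_1) \sim \cdots \sim (e_k,c_k) = (e,c'), \qquad k \ge 1, \]
  with the $i$th step witnessed by $C_i \supseteq e_{i-1}e_i$. All the $e_i$ have the same class $s$. Choose $e^* \equiv_s e$ independent over $s$ from all the $C_i$ and $c_i$. Then $c_{i-1},c_i \notin \acl(C_ie^*)$ for $1 \le i \le k$.

  Fix $i$ with $0 \le i \le k$. Composing the maps from (1) along a sequence of overlapping charts gives a definable bijection $f$ between cofinite subsets of $L_{e_i}$ and $L_{e^*}$. Let $f$ be defined over $D \supseteq e_ie^*$, and take $u \in L_{e_i} \setminus \acl(D)$. Then $u \perp_{e_ie^*} D$ and $f(u) \in \acl(Du) \setminus \acl(D)$. By Lemma~\ref{split} and exchange, $u$ and $f(u)$ are interalgebraic over $e_ie^*$. Since $c_i \equiv_{e_ie^*} u$, some $c_i^* \in L_{e^*}$ is interalgebraic with $c_i$ over $e_ie^*$.

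  Now $c_{i-1}^*$ and $c_i^*$ are interalgebraic over $C_ie^*$. By Lemma~\ref{basic}(2), they are equal. So $c_0^* = c_k^*$, and $c,c'$ are interalgebraic over $ee^*$. Another application of Lemma~\ref{basic}(2) gives $c = c'$.
\end{proof}

From now on we identify $L_e$ with its image in $\Omega$. By Lemma~\ref{charts}, the topologies of the charts glue to a $G$-invariant topology on $\Omega$, in which the charts are open subspaces. Overlapping charts have infinite intersection.

The next proposition finds a coordinate for an arbitrary element, without any additional parameters.

\begin{proposition}\label{coordinate}
  If $a \notin \acl(B)$, there are a chart space $\Omega$ and a point $x \in \Omega$ such that
  \[ x \in \acl(Ba), \qquad \rk(x/B) = 1, \qquad s(x) \in \acl(B). \]
\end{proposition}
\begin{proof}
  Put $r = \rk(a/B)$, and let $(C,y)$ be the first term of a longest chain for $a$ over $B$. Then $\rk(a/Cy) = r-1$ and
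  \[ r \ge \rk(a/C) = \rk(a/Cy) + \rk(y/C). \]
  So $\rk(y/C) = 1$ and $a \perp_B C$. Apply Proposition~\ref{exist} to $y$, obtaining $e \supseteq C$ and $c \in L_e$. Move these over $Cy$ so that $e \perp_{Cy} a$. Since $e \perp_C y$, we now have
  \[ a \perp_B e, \qquad c \in \acl(ea). \]
  Let $\Omega$ be the chart space of the conjugates of $L_e$, and put $x = \iota_e(c)$.

  Choose conjugates $(e_0,c_0),\ldots,(e_r,c_r)$ of $(e,c)$ over $Ba$, with the $e_i$ independent over $Ba$. Write $\bar e = e_0 \ldots e_r$. As $a \perp_{e_i} \bar e$, each $c_i$ has rank 1 over $\bar e$. These $r+1$ elements lie in $\acl(\bar e a)$, so they are not independent over $\bar e$. Lemma~\ref{trivial} gives $(e_i,c_i) \sim (e_j,c_j)$ for some $i \ne j$. Therefore
  \[ \iota_{e_i}(c_i) = \iota_{e_j}(c_j) \in \acl(e_ia) \cap \acl(e_ja) = \acl(Ba). \]
  This point is conjugate to $x$ over $Ba$, so $x \in \acl(Ba)$.

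  It follows that $x \perp_B e$. Since $\iota_e$ is injective, $\rk(x/B) = \rk(x/e) = \rk(c/e) = 1$. Finally, $s(x) \in \acl(e) \cap \acl(Ba) = \acl(B)$.
\end{proof}

\subsection{The structure of a leaf}
Fix a chart space $\Omega$.

\begin{lemma}\label{leaf-rank}
  If $x \in \Lambda_s$, then $\rk(x/s) = 1$.
\end{lemma}
\begin{proof}
  We first show that
  \begin{equation}\label{constant}
    \acl(e) \cap \acl(x) = \acl(s) \qquad \text{whenever } x \in L_e \subseteq \Lambda_s.
  \end{equation}
  For $z \in \acl(e)$, all points of $L_e$ have the same type over $ez$, by Lemma~\ref{basic}(1). So the set $A(e) = \acl(e) \cap \acl(x)$ does not depend on $x \in L_e$.

  Suppose $L_e$ overlaps $L_{e'}$, and choose $x'$ in the intersection but outside $\acl(ee')$. If some $z \in A(e)$ were not in $\acl(e')$, exchange would give $x' \in \acl(e'z) \subseteq \acl(ee')$. Thus $A(e) \subseteq A(e')$, and by symmetry the two sets are equal. Consequently $A(e)$ is $G_s$-invariant. It is finite in each sort, so it lies in $\acl(s)$. This proves (\ref{constant}).

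  Now fix $x \in L_e \subseteq \Lambda_s$. As $x \notin \acl(s)$, Proposition~\ref{coordinate} gives $y \in \acl(x)$ with $\rk(y/s) = 1$. By (\ref{constant}), $y \notin \acl(e)$. So $y \perp_s e$, and $x,y$ are interalgebraic over $e$.

  Choose $(e',x') \equiv_{sy} (e,x)$ with $e' \perp_{sy} e$. Then $e' \perp_s ey$, and hence $y \notin \acl(ee')$. It follows that $x$ and $x'$ are interalgebraic over $ee'$. By the definition of $\Omega$, they are equal. Thus
  \[ x \in \acl(ey) \cap \acl(e'y) = \acl(sy), \]
  and $\rk(x/s) = 1$.
\end{proof}

\begin{lemma}\label{reduced}
  Let $x \in \Omega \setminus \acl(C)$, with $s(x) \in \dcl(C)$.
  \begin{enumerate}
  \item There is a chart $L_e \ni x$ with $x \notin \acl(Ce)$.
  \item If $x \in \acl(Cx_1 \ldots x_n)$, where $x_i \in \Omega$ and $s(x_i) \in \dcl(C)$, then $x = x_i$ for some $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Put $s = s(x)$, and take any chart $L_e \ni x$. By Lemma~\ref{leaf-rank}, $e \perp_s x$. Move $e$ over $x$ so that $e \perp_x C$. Then $e \perp_s Cx$, and so $x \perp_C e$.

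  (2) Take the least $i$ with $x \in \acl(Cx_1 \ldots x_i)$, and put $D = Cx_1 \ldots x_{i-1}$. By Lemma~\ref{leaf-rank} and exchange, $x$ and $x_i$ are interalgebraic over $D$. Applying (1) twice gives charts $L_e \ni x$ and $L_{e'} \ni x_i$ such that $x,x_i$ are interalgebraic over $Dee'$. By the definition of $\Omega$, we have $x = x_i$.
\end{proof}

\begin{proposition}\label{leaf}
  Let $\Lambda = \Lambda_s$. There is a finite tuple $t \in \acl(s)$, with $s \in \dcl(t)$, such that:
  \begin{enumerate}
  \item The $t$-definable relations on $\Lambda$ are exactly those of a pure set, a dense linear order without endpoints, or a dense circular order.
  \item If $t \in C$ and $\acl(C) \cap \Lambda = \emptyset$, then tuples from $\Lambda$ with the same type over $t$ have the same type over $C$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\bar x$ be a tuple of distinct points of $\Lambda$. A \emph{slide} replaces one entry by another point, where the old and new points lie in a segment of a chart containing no other entry of $\bar x$. Call $C$ \emph{clean} if $s \in \dcl(C)$ and $\acl(C) \cap \Lambda = \emptyset$.

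  \begin{claim}\label{slide-type}
    Slides preserve types over clean sets.
  \end{claim}
  \begin{proof}
    Let $C$ be clean, and consider a slide of $x_i$ within a segment $J$. Let $D$ consist of $C$ and the other entries. By Lemma~\ref{reduced}(2), $J \cap \acl(D) = \emptyset$.

    Let $Y \subseteq \Lambda$ be the $G_D$-orbit of $x_i$. Its boundary in $\Lambda$ is $D$-definable. This boundary meets each chart $L_e$ in a finite set, which must lie in $\acl(De)$. By Lemma~\ref{reduced}(1), the whole boundary lies in $\acl(D)$. So it misses $J$, and $J \subseteq Y$.
  \end{proof}

  \begin{claim}\label{slide-trans}
    Any $n$-element subset of $\Lambda$ can be taken to any other by slides.
  \end{claim}
  \begin{proof}
    Within a single chart this is clear. Since slides are reversible, it suffices to slide an arbitrary finite set $F$ into a fixed chart $L_0$.

    Choose finitely many charts that cover $F$, include $L_0$, and form a connected graph under overlapping. Take a spanning tree of this graph. Unless the tree consists of $L_0$ alone, it has a vertex $L \ne L_0$ with a unique neighbor $L'$. Using slides within $L$, move $F \cap L$ into the infinite set $L \cap L'$. The other points of $F$ stay where they are. We can now delete $L$ from the tree and continue by induction.
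  \end{proof}

  For clean $C$, let $\Gamma_C$ be the closure of the image of $G_C$ in $\Sym(\Lambda)$. By the two claims, Fact~\ref{facts}(4) applies to $\Gamma_C$.

  Equivalence under slides is a $G_s$-invariant relation on 4-tuples of distinct points. By Claim~\ref{slide-trans}, it has at most 24 classes. Let $t$ consist of $s$ and the codes of these classes. Then $t \in \acl(s)$, so $t$ is clean. If $C$ is clean and contains $t$, the orbits of $\Gamma_C$ on 4-tuples of distinct points are exactly these classes, by Claim~\ref{slide-type}. Fact~\ref{facts}(4) gives $\Gamma_C = \Gamma_t$, which proves (2).

  If $\Gamma_t$ were one of the two groups that allow reversal, the two orientations would have codes in $\acl(t)$. Adding one of them to $t$ would give a clean set $C$ with $\Gamma_C \ne \Gamma_t$. So $\Gamma_t$ is one of the other three groups, which proves (1).
\end{proof}

\subsection{Proof of Theorem~\ref{tower}}
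For a 0-definable $V$, let $\rk(a/V)$ be the minimum of $\rk(a/B)$ over finite $B \subseteq V$. This depends only on the $G$-orbit of $a$.

Suppose that the chain has been constructed up to $V$. If $N \subseteq \acl(V)$, we finish by adding $N$. Otherwise choose $a \in N \setminus \acl(V)$, and a finite $B \subseteq V$ with $\rk(a/B) = \rk(a/V)$. Take $\Omega$ and $x$ as in Proposition~\ref{coordinate}. By (\ref{drop}),
\begin{equation}\label{progress}
  \rk(a/Bx) < \rk(a/V).
\end{equation}
It follows that $x \notin \acl(V)$, since $x \in \acl(B')$ with $B \subseteq B' \subseteq V$ would give $\rk(a/B') \le \rk(a/Bx)$. As $\Omega$ is a single orbit, $\Omega \cap \acl(V) = \emptyset$.

Choose $t$ for the leaf of $x$ by Proposition~\ref{leaf}, and let $T$ be its orbit. Since $s(x) \in \acl(B)$, both $S$ and $T$ lie in $\acl(V)$. Add $V' = V \cup S \cup T$ to the chain.

We claim that $\Omega$ is free over $V'$. The first condition of Definition~\ref{free} is Proposition~\ref{leaf}(1). For the second, let $t' \in T$ lie over $s$, and let $C$ be a finite subset of $V' \cup (\Omega \setminus \Lambda_s)$ containing $t'$. Enlarge $C$ so that it contains $s(y)$ for every $y \in C \cap \Omega$. Lemma~\ref{reduced}(2), applied over $C \cap V'$, shows that $\acl(C) \cap \Lambda_s = \emptyset$. So Proposition~\ref{leaf}(2) applies.

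Add $V' \cup \Omega$ to the chain. By (\ref{progress}), we have decreased the sum of the numbers $\rk(a'/V)$, where $a'$ runs over representatives of the finitely many $G$-orbits in $N$. The construction therefore terminates. \qed

\section{Interpretations in the rational order}\label{sec:action}
Call an action of $H = \Aut(\Qq,<)$ \emph{tame} if it has finitely many orbits and all point stabilizers are open. Dense linear orders eliminate imaginaries, so the open subgroups of $H$ are the pointwise stabilizers of finite sets. A tame $H$-set is therefore isomorphic to a finite disjoint union
\begin{equation}\label{shape}
  [\Qq]^{k_1} \sqcup \cdots \sqcup [\Qq]^{k_l}.
\end{equation}
Such a set has an invariant linear order, and finite products of tame $H$-sets are tame. Every invariant relation on (\ref{shape}) is given by quantifier-free formulas in $(\Qq,<)$.

An action of $H$ on a 0-definable set $V \subseteq N^{\eq}$ is \emph{good} if it is tame and $H$ acts by elementary permutations. We will extend good actions along the chain of Theorem~\ref{tower}.

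\subsection{Extending good actions}
\begin{lemma}\label{criterion}
  Let $\Omega$ be free over $V$. Let $\sigma$ be a permutation of $V \cup \Omega$ that restricts to an elementary permutation of $V$. Suppose that for each $s \in S$ there is $t_s \in T$ over $s$ such that $\sigma$ is elementary on $\{t_s\} \cup \Lambda_s$. Then $\sigma$ is elementary.
\end{lemma}
\begin{proof}
  We add the fibers $\Lambda_s$ one at a time. Suppose that $\sigma$ is elementary on a finite set $C \subseteq V \cup (\Omega \setminus \Lambda_s)$ containing $t_s$, and let $\bar x$ be a tuple from $\Lambda_s$. Choose $g \in G$ agreeing with $\sigma$ on $C$. Then $g^{-1}\sigma(\bar x) \equiv_{t_s} \bar x$. By freeness, $g^{-1}\sigma(\bar x) \equiv_C \bar x$. So $\sigma$ is elementary on $C\bar x$.
\end{proof}

\begin{lemma}\label{free-step}
  If $\Omega$ is free over $V$, then every good action on $V$ extends to a good action on $V \cup \Omega$.
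\end{lemma}
\begin{proof}
  The action preserves $S$ and $T$, and commutes with the map $T \to S$. Let $t_s$ be the least element of the fiber over $s$, in an $H$-invariant linear order on $T$. Then $ht_s = t_{hs}$ for all $h \in H$.

  Fix $s_0 \in S$. By the first condition in Definition~\ref{free}, there is a bijection $\phi : \Qq \to \Lambda_{s_0}$ such that $\phi(\bar q)$ and $\phi(h\bar q)$ have the same type over $t_{s_0}$, for all tuples $\bar q$ and all $h \in H$. For each $s$, choose $g_s \in G$ with $g_st_{s_0} = t_s$, and put $\phi_s = g_s \circ \phi$. Define
  \[ h \cdot \phi_s(q) = \phi_{hs}(hq). \]
  This makes $\Omega$ an $H$-set isomorphic to $S \times \Qq$, so the action is tame. Moreover,
  \[ (t_s,\phi_s(\bar q)) \equiv (t_{s_0},\phi(\bar q)) \equiv (t_{s_0},\phi(h\bar q)) \equiv (t_{hs},\phi_{hs}(h\bar q)). \]
  By Lemma~\ref{criterion}, each $h$ acts by an elementary permutation.
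\end{proof}

The other kind of step is a splitting problem for finite covers, of the sort studied by Evans \cite{evans}. We use a standard fixed point argument. Its input is Pestov's theorem \cite{pestov} that every continuous action of $H$ on a non-empty compact Hausdorff space has a fixed point.

\begin{lemma}\label{alg-step}
  If $Y \subseteq \acl(V) \setminus V$ is 0-definable, then every good action on $V$ extends to a good action on $V \cup Y$.
\end{lemma}
\begin{proof}
  Let $\tilde H$ be the set of pairs $(h,\sigma) \in H \times \Sym(Y)$ which together define an elementary permutation of $V \cup Y$. This is a closed subgroup, hence a Polish group. Elementary permutations extend to algebraic closures, so the projection $\tilde H \to H$ is onto. Its kernel $K$ is a closed subgroup of $\Sym(Y)$ with finite orbits, and is therefore compact. By the open mapping theorem, $\tilde H/K \cong H$ as topological groups.

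  Let $\mathcal{O}$ be the compact space of linear orders on $Y$. Then $H$ acts continuously on the compact Hausdorff space $\mathcal{O}/K$. Take a fixed point, represented by an order $\prec$, and let $H'$ be the stabilizer of $\prec$ in $\tilde H$. Then $H'K = \tilde H$. Also $H' \cap K = 1$, because an order-preserving permutation with finite orbits is the identity. So $H' \to H$ is a continuous bijective homomorphism of Polish groups. Its inverse is continuous, and gives an action of $H$ on $V \cup Y$ by elementary permutations, with open stabilizers.

  Finally, $Y$ is covered by finitely many 0-definable families of finite sets, indexed by tuples from $V$. Since $H$ has finitely many orbits on each power of $V$, it has finitely many orbits on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Proposition~\ref{necessary} shows that (1) implies (2), and (3) trivially implies (1). Assume (2), and take the chain of Theorem~\ref{tower}. Starting from the empty set, Lemmas~\ref{free-step} and \ref{alg-step} give a good action on $V_m$. This restricts to a tame action on $N$ by automorphisms. So $N$ can be identified with a set of the form (\ref{shape}), in such a way that all its relations are 0-definable in $(\Qq,<)$.
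\end{proof}

\subsection{Finiteness of the language}
The following lemma is a version of the well-quasi-ordering argument of Ahlbrandt and Ziegler \cite{az} and Hrushovski \cite{hrushovski}.

\begin{lemma}\label{dcc}
  Let $W$ be a tame $H$-set and $F$ a finite group. There is no infinite strictly descending chain of closed $H$-invariant subgroups of $F^W$.
\end{lemma}
\begin{proof}
  Write $W$ as in (\ref{shape}), and let $W_0$ be the union of the corresponding sets $[\Nn]^{k_j}$. Order $W_0$ by the value of $\sum_{q \in w} 2^q$, breaking ties by $j$. Each element has finitely many predecessors. An increasing map $f : \Nn \to \Nn$ induces an order-preserving map on $W_0$, and extends to an element of $H$.

  For a closed invariant subgroup $K$ and $w \in W_0$, put
  \[ K(w) = \{g_w : g \in K \text{ and } g_v = 1 \text{ for all } v \in W_0 \text{ with } v < w\}. \]
  Pulling back along $f$ shows that $K(f(w)) \subseteq K(w)$.

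  Suppose $K' \le K$ are closed and invariant, and $K'(w) = K(w)$ for all $w$. By induction, the two groups have the same projection to every finite initial segment of $W_0$. By invariance, they have the same projection to every finite subset of $W$. Hence $K' = K$.

  Given a chain $K_1 > K_2 > \cdots$, we can therefore choose $w_n \in W_0$ and $\gamma_n \in K_n(w_n) \setminus K_{n+1}(w_n)$. Apply Dickson's lemma to the vectors recording the least element and the successive gaps of $w_n$. We find $n < n'$ such that $\gamma_n = \gamma_{n'}$ and $w_{n'} = f(w_n)$ for an increasing $f$. Then
  \[ \gamma_n \in K_{n'}(w_{n'}) \subseteq K_{n+1}(w_{n'}) \subseteq K_{n+1}(w_n), \]
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
  Take the chain $V_0 \subseteq \cdots \subseteq V_m$ and its good action. Let $\Gamma_i$ be the group of elementary permutations of $V_i$. Let $\Gamma_i^n$ be the group of permutations of $V_i$ preserving the types of all $n$-tuples.

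  \begin{claim}
    For each $i$, we have $\Gamma_i^n = \Gamma_i$ for all large $n$.
  \end{claim}
  \begin{proof}
    Assume this for $i$, and put $Y = V_{i+1} \setminus V_i$. If $Y$ is free over $V_i$, the structure of a fiber over $t$ is determined by the types of triples over $t$. So the claim for $i+1$ follows from Lemma~\ref{criterion}.

    Suppose $Y \subseteq \acl(V_i)$. Let $K_n$ be the pointwise stabilizer of $V_i$ in $\Gamma_{i+1}^n$. Every element of $\Gamma_i$ extends to an element of $\Gamma_{i+1}$, so $\Gamma_{i+1}^n = K_n\Gamma_{i+1}$ for large $n$. Since $\bigcap_n K_n \subseteq \Gamma_{i+1}$, it suffices to show that the descending chain $(K_n)$ stabilizes.

    Each $K_n$ is closed and normalized by $H$. For some $n_0$, the orbits of $K_{n_0}$ on $Y$ are finite of size at most some $d$. These orbits form a tame $H$-set $W$. Enumerate each of them increasingly, using an $H$-invariant linear order on $Y$. This identifies the groups $K_n$, for $n \ge n_0$, with closed $H$-invariant subgroups of $\Sym(d)^W$. Now apply Lemma~\ref{dcc}.
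  \end{proof}

  Fix $n$ with $\Gamma_m^n = \Gamma_m$. Present the finitely many orbits in $V_m$ as quotients of 0-definable subsets of powers of $N$, using the identity presentation for the orbits in $N$. Consider the finitely many relations on $N$ that define these quotients and the $n$-types of $V_m$. A permutation of $N$ preserving these relations induces an element of $\Gamma_m^n$, so it belongs to $G$. By $\omega$-categoricity, $N$ is interdefinable with its reduct to these relations.

  This reduct is given on a set of the form (\ref{shape}) by finitely many formulas of the decidable theory of $(\Qq,<)$. That proves (1), and also the countability statement.

  For (2), equip (\ref{shape}) with predicates for its parts, and with the binary relations comparing the $i$th element of one set with the $j$th element of another. This structure is homogeneous, and $N$ is a reduct of it. For (3), evaluate the same formulas on increasing tuples from any dense linear order without endpoints, using parameters to label the parts of the disjoint union.
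\end{proof}

\begin{remark}
  Theorem~\ref{main} fails if o-minimality is replaced by weak o-minimality. Let $P$ be dense and codense in $\Qq$. Expand $(\Qq,<,P)$ by a second order, which places $P$ before its complement and agrees with $<$ on each of the two parts. By quantifier elimination for $(\Qq,<,P)$, the result is $\omega$-categorical, and weakly o-minimal for the second order. It violates (d).
\end{remark}

Our arguments use $\omega$-categoricity to define the gluing relations, and they do not settle the following questions.

\begin{question}
  Let $T$ be an o-minimally interpretable theory in a finite language. Suppose that, in every model, the algebraic closure of each finite set is finite in each imaginary sort. Must $T$ be $\omega$-categorical?
\end{question}

\begin{question}
  Does Vaught's conjecture hold for all countable o-minimally interpretable theories?
\end{question}

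\end{document}
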